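\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_{+}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{All reflectionless $H^1$ solutions of the Fokas--Lenells equation for the plasma ion-cyclotron waves: Closure of the $N$-soliton family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all reflectionless solutions of the Fokas--Lenells equation in $H^1(\R)$, with no assumption on the decay rate or on the spectrum. They form exactly the $H^1$-closure of the bright $N$-soliton solutions. They are in one-to-one correspondence with explicit spectral data and are given by one operator formula. The exponential, rational and mixed $N$-soliton solutions belong to its finite-dimensional case. The formula also gives nonzero solutions that have neither eigenvalues nor reflection. These include solutions that decay uniformly in time while their mass spreads over velocities according to a prescribed singular continuous measure.
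\end{abstract}

\begin{keyword}
$N$-soliton solution \sep Fokas--Lenells equation \sep reflectionless potential \sep algebraic soliton \sep inner function \sep inverse scattering transform
\end{keyword}
\end{frontmatter}

\section{Introduction}

Several basic models of plasma physics, among them the Korteweg--de Vries, nonlinear Schr\"odinger (NLS) and derivative NLS (DNLS) equations, can be solved by the inverse scattering transform (IST). Their $N$-soliton solutions come from reflectionless potentials. Once slowly decaying potentials are admitted, it is no longer clear whether these are the only reflectionless ones.

We settle this question for the equation
\begin{equation}\label{main}
u_{xt}-u-i\sigma|u|^2u_x=0,\qquad \sigma=\pm1 .
\end{equation}
It was derived by Davydova and Lashkin \cite{DL} for short-wavelength ion-cyclotron waves, and its integrability is due to Fokas and Lenells \cite{F,LF}. As in \cite{L}, we call it the DLFL equation. Bright $N$-solitons were constructed by Lenells \cite{Le} and Matsuno \cite{Ma}. Lashkin \cite{L} obtained them by the IST, added rational and mixed exponential-rational $N$-solitons, and wrote a decaying solution as the sum of a soliton part and a radiation part. Multiple-pole solutions are constructed in \cite{LWZ,MY}, and higher-order algebraic solitons of the related massive Thirring model in \cite{ZHFP}. The IST for \eqref{main} has been justified in weighted Sobolev spaces \cite{CF,LCF}. These works construct particular families, or assume decay that excludes the algebraic solitons. To our knowledge, none of them determines all reflectionless solutions.

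The closest classification we know is that of integrable reflectionless Schr\"odinger potentials \cite{HMM}, where the spectral problem is self-adjoint. Inner functions occur as soliton data in the $SU(2)$ nonlinear Fourier transform \cite{Ts}. The NLS rogue waves of infinite order \cite{BLM} are square-integrable limits of solitons; see also \cite{SC}. The Kaup--Newell problem \cite{KN} behind \eqref{main} has two further difficulties. It is indefinite on half of its continuous spectrum. Moreover, its transmission coefficient does not detect algebraic solitons \cite{HKV}, which appear when eigenvalues reach that half \cite{SWY}.

Our aim is to prove that, for $u_0\in H^1(\R)$, three properties coincide: $u_0$ is reflectionless, $u_0$ is a limit of $N$-solitons, and $u_0$ is given by the explicit formula \eqref{formula}. The main step is to continue the Jost solutions through the indefinite half of the spectrum. They then form an inner matrix function in a half-plane, and the algebraic solitons become interior zeros of its determinant.

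Section \ref{S2} treats the spectral problem. Section \ref{S3} contains the classification (Theorem \ref{T1}) and examples. Long-time behavior (Theorem \ref{T2}) is studied in Section \ref{S4}, and Section \ref{S5} concludes. Uniqueness for the Cauchy problem is proved in the Appendix. Standard facts on Hardy spaces and inner functions \cite{G} are used freely.

\section{Spectral problem for the DLFL equation}\label{S2}

Complex conjugation changes the sign of $\sigma$, so we take $\sigma=-1$. Put $q=u_x$ and $z=\lambda^2$. The Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
\begin{equation}\label{lax}
U=-iz\sigma_3+\lambda Q_x,\quad
V=\frac{i\sigma_3}{4z}-\frac{i\sigma_3Q}{2\lambda}+\frac i2\sigma_3Q^2,\quad
Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
\end{equation}
We use the mass $M$, its partial integrals, and the Hamiltonian $E$:
\[
M=\int|q|^2dx,\quad M_+(x)=\int_x^\infty|q|^2dy,\quad
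E=\int|u|^2dx-\frac12\Im\int|u|^2u\bar q\,dx .
\]
Let $\Cp$ be the upper half of the $\lambda$-plane and $\Omega$ its open first quadrant. Functions on $\Omega$ are also regarded as functions of $z$ with $\Im z>0$. ``The axis'' means the positive imaginary $\lambda$-axis. We write $F^\sharp(\lambda)=\overline{F(-\bar\lambda)}$, entrywise for matrices.

\subsection{Jost solutions for square-integrable potentials}

For $\lambda\in\Omega$ define $\varphi$ and $\psi$ by
\[
\varphi_x=(U+iz)\varphi,\quad \varphi(-\infty)=e_1,\qquad
\psi_x=(U-iz)\psi,\quad \psi(+\infty)=e_2 .
\]
Thus
\[
\psi_1=-\lambda\int_x^\infty e^{2iz(y-x)}q\psi_2\,dy,\qquad
\psi_2=1+\lambda\int_x^\infty\bar q\psi_1\,dy .
\]
Eliminating $\psi_1$ gives a Volterra equation whose kernel has a majorant with integral at most $|z|M_+(x)/(2\Im z)$. So $\psi$ exists for $q\in L^2$ and is analytic in $\Omega$. It is locally Lipschitz in $q$, uniformly in $x$ and along each ray of $\Omega$. It tends to $e_2$ as $x\to+\infty$, uniformly along each ray.

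The vector $\sigma_1\varphi(-x)$ is the function $\psi$ of the potential $\bar q(-x)$, so every statement about $\psi$ has a counterpart for $\varphi$. The coefficient $a=\det(\varphi,\psi)$ satisfies $\varphi(+\infty)=ae_1$ and $\psi(-\infty)=ae_2$.

If $\xi,\zeta$ lie in the upper half-plane and their arguments differ by at least $\pi/4$, then $|\xi-\zeta|^2\ge|\xi\zeta|/2$. Therefore
\begin{equation}\label{bl}
\log\left|\frac{\xi-\bar\zeta}{\xi-\zeta}\right|\le\frac{2\Im\xi\,\Im\zeta}{|\xi-\zeta|^2}\le4\sin(\arg\xi)\sin(\arg\zeta).
\end{equation}

\begin{lemma}\label{L1}
Let $q\in L^2$ and $x\in\R$.

(a) $|\psi|\le\exp(\frac14M_+\tan\arg\lambda)$ in $\Omega$, and $|\psi|=1$ a.e.\ on the positive real axis.

(b) Along each ray in $\Omega$, $\psi\to e_2$ as $\lambda\to0$ and $\psi\to e^{-iM_+/2}e_2$ as $\lambda\to\infty$.

(c) There is a Blaschke product $W(z)$ of degree at most $M_+/\pi$ such that
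\[
|W|^2(1+|\psi_1|^2)\le e^{3M_+\sin\arg z}|\psi_2|^2,\qquad \pi/4\le\arg\lambda<\pi/2 .
\]
Parts (b) and (c) also hold for $x=-\infty$.
\end{lemma}

\begin{proof}
(a) The bound follows from
\[
\partial_x|\psi|^2\ge4\Im z\,|\psi_1|^2-4\Im\lambda\,|q\psi_1\psi_2|\ge-\tfrac12\tan(\arg\lambda)|q|^2|\psi|^2 .
\]
For real $\lambda$ the matrix $U$ is anti-Hermitian, so the boundary values of $|\psi|$ do not depend on $x$. Let $\varpi$ be harmonic measure at a point $\lambda_0$ of the sector $0<\arg\lambda<\pi/4$. Then
\[
\log|\psi(x,\lambda_0)|\le\int_0^\infty\log|\psi(0,\lambda)|\,d\varpi+\tfrac14M_+(x).
\]
Letting $x\to+\infty$ shows that the nonpositive integrand vanishes a.e.

(b), (c) It suffices to treat $q\in C_c^\infty$. Indeed, $\psi$ is locally Lipschitz in $q$, and Blaschke products of bounded degree have subsequences converging to Blaschke products of no greater degree.

For such $q$, the function $\psi_2$ is entire in $z$, and $\psi_1=O(\lambda)$, $\psi_2=1+O(z)$ at $0$. The function $\chi=\lambda\psi_1+\frac i2q\psi_2$ satisfies
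\[
\psi_{2,x}=\tfrac i2|q|^2\psi_2-\bar q\chi,\qquad
\chi_x=-2iz\chi+\tfrac i2(q_x\psi_2+q\psi_{2,x}).
\]
The Volterra series and an integration by parts give $\chi=O(1/z)$ for $\Im z\ge0$. Hence $\psi_1=O(1/\lambda)$ and $\psi_2=e^{-iM_+/2}+O(1/z)$, which proves (b).

We have $|\psi_2|^2+|\psi_1|^2=1$ for $z>0$ and $|\psi_2|^2-|\psi_1|^2=1$ for $z<0$. Factor $\psi_2$ into a finite Blaschke product with zeros $z_j$ and an outer function $\mathcal O$. The increment of $\arg\psi_2$ from $z=0$ to $z=-\infty$ is continuous in $x$, is congruent to $-M_+/2$ modulo $2\pi$, and vanishes for large $x$. So it equals $-M_+/2$. Computing it from the factorization gives the known trace formula (cf.\ \cite{BP})
\[
M_+=4\sum_j\arg z_j+\frac2\pi\int_\R\bigl|\log|\psi_2(s)|\bigr|\frac{ds}{|s|}.
\]
The vector $(1,\psi_1)/\mathcal O$ has norm $1$ for $z<0$ and norm at most $|\psi_2|^{-2}$ for $z>0$. For $\Re z\le0<s$, the Poisson kernel is at most $\sin(\arg z)/(2\pi s)$. So the logarithm of this norm is at most $\frac12M_+\sin\arg z$ when $\Re z\le0$.

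Let $W$ contain the zeros with $\arg z_j\ge\pi/4$. There are at most $M_+/\pi$ of them. By \eqref{bl}, the other zeros contribute at most $M_+\sin\arg z$. This proves (c).
\end{proof}

\begin{lemma}\label{L2}
Let $u\in H^1$, $z=iy$ and $y\downarrow0$. Then $\psi_1=\lambda u+o(\lambda)$, $\varphi_2=-\lambda\bar u+o(\lambda)$, and $\Im\log a=-2Ey^2+o(y^2)$.
\end{lemma}

\begin{proof}
The function $r=\psi_1/(\lambda\psi_2)$ solves $r_x=-2izr+q+z\bar qr^2$. Hence
\[
r-u=-2y\int_x^\infty e^{-2y(x'-x)}F\,dx',\qquad F=u+\tfrac i2\bar qr^2,
\]
and $|r-u|\le\sqrt y\,\|F\|_{L^2(x,\infty)}$. A continuity argument starting from $x=+\infty$ shows that, for small $y$, $\psi_2$ has no zeros and $\|r-u\|_\infty=O(\sqrt y)$.

Thus $F$ converges in $L^2$. The multiplier $2y/(2y-i\xi)$ tends strongly to zero, so $r\to u$ in $L^2$ as well. Finally, integration by parts gives
\[
\log a=z\int\bar qr\,dx=z\int\bar qu\,dx+z^2\int(2i\bar ur-\bar u\bar qr^2)\,dx .
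\]
The first term is real, and the last integral tends to $2iE$.
\end{proof}

We also need an elementary case of the Levinson--Sj\"oberg theorem \cite{K}.

\begin{lemma}\label{L3}
Let $v$ be subharmonic in a sector around the axis, with $v\le K(1+|\tan\arg\lambda|)$. Then $v\le CK$ in a smaller such sector. The constant $C$ and the smaller sector depend only on the original sector.
\end{lemma}

\begin{proof}
Put $\xi=(\lambda-i\kappa)/(\varepsilon\kappa)$ with a small fixed $\varepsilon$. On the square $|\Re\xi|+|\Im\xi|\le1$ we have $v\le C'K/|\Re\xi|$. The harmonic function $\Re[(1+i\xi)^{-1}+(1-i\xi)^{-1}]$ is positive in the square, at least $1/(2|\Re\xi|)$ on its sides, and at most $4$ on the square of half the size. Apply the maximum principle.
\end{proof}

\subsection{Reflectionless potentials}

By Lemma \ref{L1}, $a$ has boundary values a.e.\ on both half-axes bounding $\Omega$. We call $u$ \emph{reflectionless} if $|a|=1$ a.e.\ on both. For rapidly decaying $u$ this is the usual condition $b\equiv0$.

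Let $\lambda_j=\Delta_je^{i\gamma_j/2}$, with $\Delta_j>0$ and $0<\gamma_j\le\pi$, be a finite or infinite sequence, repetitions allowed. Let $\mu\ge0$ be a singular measure on $(0,\infty)$. Let $\nu$ be the sum of $\mu$ and the point masses $4\gamma_j$ placed at $\Delta_j^2$. If
\begin{equation}\label{sum}
\int_0^\infty(1+s^{-2})\,d\nu(s)<\infty,
\end{equation}
we call the inner function
\begin{equation}\label{alpha}
\alpha(\lambda)=\prod_j\frac{1-\lambda/\lambda_j}{1-\lambda/\bar\lambda_j}\,
\exp\left(\frac i4\int_0^\infty\frac{\lambda\,d\mu(s)}{\sqrt s-\lambda}\right)
\end{equation}
\emph{admissible}. We put $\beta=\alpha^\sharp$, $\delta=\alpha\beta$, and
\[
M(\alpha)=\int d\nu,\quad
E(\alpha)=\sum_j\frac{\sin2\gamma_j}{2\Delta_j^4}+\frac14\int\frac{d\mu}{s^2},\quad
\Lambda(\alpha)=\frac12\int\frac{d\nu}{\sqrt s}.
\]
Only finitely many zeros lie on the axis. Denote them by $i\rho_k$, with multiplicities $n_k$, and let $\alpha_0$ be $\alpha$ with these factors removed. We record three facts.

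\emph{(F1)} The argument of $\beta$ increases by $M(\alpha)/4$ along each ray in $\Omega$. By \eqref{bl}, $\alpha_0^\sharp$ is bounded below in $\Omega$, so $\alpha_0$ is bounded below in the second quadrant. The function $\alpha/\beta=\alpha_0/\alpha_0^\sharp$ is inner in $\Omega$, and its inner divisors are the functions $\omega/\omega^\sharp$ with $\omega$ dividing $\alpha_0$. A function in $H^\infty(\Cp)$ is divisible by $\omega$ exactly when its restriction to $\Omega$ is divisible by $\omega/\omega^\sharp$. Passing to inner factors gives the same for $H^2(\Cp)$, with divisibility in the Smirnov class of $\Omega$.

\emph{(F2)} None of these inner functions has singular mass at infinity. So a bounded function is divisible by one of them as soon as the quotient is bounded on bounded sets.

\emph{(F3)} Call an inner $2\times2$ matrix on $\Cp$ \emph{symmetric} if it has the form
\[
\Theta=\sigma_1\Theta^\sharp\sigma_1=\begin{pmatrix}A^\sharp&B\\B^\sharp&A\end{pmatrix}.
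\]
If $\det\Theta=\delta$, then $|A|^2-|B|^2=\delta=|\alpha|^2$ on the axis. The Schwarz--Pick lemma and a factor-by-factor estimate of $1-|\alpha|^2$ give
\begin{equation}\label{sp}
|\partial_\kappa A(i\kappa)|\le\frac{1-\delta(i\kappa)}{2\kappa}\le\frac14\int\frac{\sqrt s\,d\nu(s)}{\kappa^2+s}.
\end{equation}
The right side is integrable in $\kappa$ and at most $\Lambda/2$. We call $\Theta$ \emph{normalized} if $\Theta(i\kappa)\to I$ as $\kappa\to0$. In that case $|A(i\kappa)-1|\le\Lambda\kappa/2$ and $|B(i\kappa)|^2\le\Lambda\kappa$. Hence normalization survives locally uniform limits as long as $\Lambda$ stays bounded.

A column is called \emph{primitive} if its entries have no nonconstant common inner divisor.

\begin{proposition}\label{P1}
Let $u\in H^1$ be reflectionless. There is a unique admissible $\alpha$ such that, for each $x$, the matrix $\Theta(x,\lambda)=\beta\,(\varphi,\psi)$ extends to $\Cp$ as a normalized symmetric inner matrix with determinant $\delta$ and primitive columns. Moreover $a=\alpha/\beta$, $M=M(\alpha)$, $E=E(\alpha)$, and
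\begin{equation}\label{wind}
M_+(x)=\tfrac12M-2w(x),
\end{equation}
where $w(x)$ is the increment of $\arg A(x,i\kappa)$ over $0\le\kappa\le\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: continuation of the Weyl functions.} Take $x=0$, and put $m=\psi_1/\psi_2$ and $m_-=\varphi_2/\varphi_1$. By Lemma \ref{L1}(c), the functions $m$, $m_-$, $1/\psi_2$, $1/\varphi_1$ and $1/a$ are analytic and bounded in a thin sector $\Sigma_+\subset\Omega$ adjacent to the axis. The same lemma shows that, a.e.\ on the axis, both factors of the product in the identity
\begin{equation}\label{rcs}
|a|^2=(|\varphi_1|^2-|\varphi_2|^2)(|\psi_2|^2-|\psi_1|^2)+|\varphi_1\bar\psi_1-\varphi_2\bar\psi_2|^2
\end{equation}
are at least $1$. Since $|a|=1$, both equal $1$ and the last term vanishes. Hence, a.e.\ on the axis,
\begin{equation}\label{refl}
\psi=a\sigma_1\bar\varphi,\qquad m=\bar m_-,\qquad |\psi_2|^{-2}=1-|m|^2 .
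\end{equation}
By Morera's theorem, $m_-^\sharp$ continues $m$ to a bounded analytic function in a sector $\Sigma$ around the axis. By Lemma \ref{L1}(b) and Lindel\"of's theorem, $m\to0$ at both ends of the axis.

\emph{Step 2: continuation of the Jost solutions.} Let $Y$ solve $Y_x=(U-iz)Y$ with $Y(0)=(m,1)^T$. It is analytic in $\Sigma$. To the right of the axis $Y=\psi(x)/\psi_2(0)$, and to the left $Y=\sigma_1\varphi^\sharp(x)/\varphi_1^\sharp(0)$. By Lemmas \ref{L1}(a) and \ref{L3}, $Y$ is bounded uniformly in $x$, after shrinking $\Sigma$.

By Vitali's theorem, $Y_2$ converges as $x\to+\infty$ to an analytic function $\eta$ on $\Sigma$, equal to $1/\psi_2(0)$ on the right. So $\psi(0)=(m,1)^T/\eta$ is meromorphic in $\Sigma$. On the axis $|\eta|^2=1-|m|^2$, which tends to $1$ at both ends. Hence $\eta$ has finitely many zeros $i\rho_k$ there. Let $n_k$ be their orders.

In the same way $\varphi$ is meromorphic in $\Sigma$, and so is $a$. Being unimodular on the axis, $a$ is analytic there. Now \eqref{refl} gives $aa^\sharp=1$ and $\varphi=a\sigma_1\psi^\sharp$.

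\emph{Step 3: factorization of $a$.} Extend $\log^+|a|$ by zero to the second quadrant. The extension is subharmonic and at most $\frac14M|\tan\arg\lambda|$, so it is bounded by Lemma \ref{L3}. Thus $a$ is inner in $\Omega$, with no singular mass on the axis.

Since $a=1/a^\sharp$ is also bounded in $\Sigma$, it has limits at both ends of the axis. The increment of $\arg a$ along the axis is therefore finite. All factors in the canonical factorization contribute to this increment with the same sign. A zero $z_j$ contributes $2\arg z_j$ in modulus, and singular mass at $0$ or $\infty$ would contribute infinitely much. It follows that
\[
a=\prod_j\frac{1-z/z_j}{1-z/\bar z_j}\exp\left(\frac i2\int_0^\infty\frac{z\,d\mu}{s-z}\right),\qquad z_j=\Delta_j^2e^{i\gamma_j},
\]
with $\sum\gamma_j+\int d\mu<\infty$. At $z=iy$,
\[
\Im\log a=\sum_j\arg(1+y^2z_j^{-2})-\frac{y^2}2\int\frac{d\mu}{s^2+y^2}.
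\]
All but finitely many $\gamma_j$ are below $\pi/4$. The corresponding terms are negative and at most $y^2\Delta_j^{-4}\sin2\gamma_j$ in modulus. Lemma \ref{L2} and Fatou's lemma now give \eqref{sum}.

Let $\alpha$ be built from these $z_j$, from $\mu$, and from the zeros $i\rho_k$ with multiplicities $n_k$. Then $a=\alpha/\beta$, and dominated convergence gives $E=E(\alpha)$.

\emph{Step 4: the inner matrix.} Near the axis, $\beta\psi$ is analytic and nonzero, and $\beta\varphi=\sigma_1(\beta\psi)^\sharp$. So $\Theta(0)$ extends to $\Cp$ by symmetry. So does
\begin{equation}\label{transfer}
\Theta(x)=T(x,\lambda)\,\Theta(0)\,e^{izx\sigma_3},
\end{equation}
where $T$ is the fundamental matrix of $\Psi_x=U\Psi$ with $T(0)=I$, which is entire in $\lambda$. Lemmas \ref{L1}(a) and \ref{L3} show that $\Theta(x)$ is bounded. On the real line it has unit columns and unimodular determinant $\beta^2a=\delta$. Hence it is inner. It is normalized by Lemma \ref{L1}(b) and Lindel\"of's theorem.

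A common inner divisor of a column divides $\delta$ and has no zero on the axis. By symmetry it is enough to exclude a divisor $\omega$ of $\alpha_0$, for both columns. If $\omega$ divides a column for one $x$, it does so for all $x$, by \eqref{transfer} and (F2). But $\Theta e_2\to\beta e_2$ as $x\to+\infty$ and $\Theta e_1\to\beta e_1$ as $x\to-\infty$. So $\omega$ divides $\beta$ and is constant.

The function $\alpha$ is unique because $a$ determines $\alpha_0$, and primitivity determines the factors on the axis.

\emph{Step 5: the mass.} On the axis $|A|^2-|B|^2\ge0$ and $(B,A)\ne0$, so $A\ne0$. By \eqref{sp}, $w(x)$ is continuous. Since $A(x,i\infty)=\beta(i\infty)e^{-iM_+(x)/2}$, the sum $w+M_+/2$ is constant.

For large $x$ we have $W=1$ in Lemma \ref{L1}(c). Then $A=\beta\psi_2$ has no zeros for $\pi/4\le\arg\lambda\le\pi/2$, and $w$ can be computed along the ray $\arg\lambda=\pi/4$. On that ray $\psi_2\to1$ uniformly, so $w(+\infty)=M(\alpha)/4$. The same argument for $A^\sharp=\beta\varphi_1$ gives $w(-\infty)=-M(\alpha)/4$. This proves $M=M(\alpha)$ and \eqref{wind}.
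\end{proof}

\section{Reflectionless solutions}\label{S3}

A set of \emph{spectral data} consists of:
\begin{itemize}
\item an admissible $\alpha$, for which we write $a=\alpha/\beta$;
\item a norming function $f/g$, where $f,g\in H^\infty(\Omega)$ and neither has a nonconstant inner divisor in common with $a$;
\item for each $i\rho_k$, a real polynomial $P_k(z)$ of degree less than $2n_k$.
\end{itemize}
We identify $f/g$ with $\tilde f/\tilde g$ if $a$ divides $f\tilde g-g\tilde f$, and $P_k$ with $P_k+2\pi$.

Put $\theta=zx-t/(4z)$, $x^\pm=\max(\pm x,0)$, $t^\pm=\max(\pm t,0)$, and
\[
f_{x,t}=fe^{2ix^+z-it^+/(2z)},\qquad g_{x,t}=ge^{2ix^-z-it^-/(2z)} .
\]
These functions are bounded and coprime with $a$, and their ratio is $e^{2i\theta}f/g$. A pair $(F_1,F_2)$ of functions in $H^2(\Cp)$ or $H^\infty(\Cp)$ satisfies the \emph{relation} $\mathcal R(x,t)$ if
\begin{equation}\label{R}
\begin{gathered}
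a\ \text{divides}\ \ g_{x,t}F_1-f_{x,t}F_2\ \ \text{and}\ \ g_{x,t}F_2^\sharp-f_{x,t}F_1^\sharp\ \ \text{in }\Omega,\\
F_1-e^{iP_k+2i\theta}F_2=O\bigl((\lambda-i\rho_k)^{2n_k}\bigr)\quad\text{for each }k .
\end{gathered}
\end{equation}

Let $\mathcal K=H^2(\Cp)\ominus\delta H^2(\Cp)$, with $\langle F,G\rangle=\int_\R F\bar G\,d\lambda/2\pi$. For $F_1,F_2\in\mathcal K$, write $F_1=C(x,t)F_2$ when \eqref{R} holds. Thus $C$ is multiplication by the evolving norming function, modulo $\delta$.

By \eqref{sp}, $\delta$ has a finite angular derivative at $0$. Hence \cite[Ch.~VI]{Sa} the function $h=(1-\delta)/\lambda$ belongs to $\mathcal K$, and the reproducing kernels $h_\zeta$ of $\mathcal K$ converge to $ih$ in norm as $\zeta\to0$ nontangentially.

\begin{theorem}\label{T1}
For any spectral data, $C(x,t)$ is a closed, densely defined operator in $\mathcal K$, and
\begin{equation}\label{formula}
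\overline{u(x,t)}=i\,\bigl\langle C(I+C^*C)^{-1}h,\,h\bigr\rangle
\end{equation}
defines a solution $u\in C(\R;H^1)$ of \eqref{main}. It is the only solution in this class with its initial value. It is a limit of $N$-soliton solutions in $C([-\tau,\tau];H^1)$ for every $\tau$, and
\[
M=4\sum_j\gamma_j+\int d\mu,\qquad E=E(\alpha),\qquad |u|\le\tfrac12\|h\|^2 .
\]
For $u_0\in H^1(\R)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u_0$ is reflectionless;
\item[(ii)] $u_0$ is an $H^1$-limit of $N$-soliton profiles with simple eigenvalues in $\Omega$;
\item[(iii)] $u_0$ is given by \eqref{formula} at $t=0$ for some spectral data.
\end{enumerate}
The data in (iii) are uniquely determined by $u_0$.
\end{theorem}

The proof occupies the next four subsections.

\subsection{The interpolation problem}

Fix the data and $(x,t)$. We look for a normalized inner matrix $\Theta(x,t,\lambda)$ with determinant $\delta$ whose rows satisfy $\mathcal R(x,t)$.

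\begin{lemma}\label{L4}
There is at most one such matrix. If it exists, it is symmetric and its columns are primitive. The $H^2$ solutions of \eqref{R} are then exactly the rows $G\Theta$ with $G\in H^2\times H^2$, and $C$ is a closed, densely defined operator.
\end{lemma}

\begin{proof}
Let $F$ and $G$ satisfy \eqref{R}, with $G$ bounded. Omitting the subscripts $x,t$, we have
\[
g(F_1G_2-F_2G_1)=(gF_1-fF_2)G_2-(gG_1-fG_2)F_2 .
\]
By (F1), $\alpha_0$ divides $F_1G_2-F_2G_1$. The other conditions in \eqref{R} give divisibility by $\alpha_0^\sharp$ and by the factors of $\delta$ on the axis. These three functions are coprime, so
\begin{equation}\label{wr}
\delta\ \text{ divides }\ F_1G_2-F_2G_1 .
\end{equation}
Thus $F\Theta^{-1}=F\operatorname{adj}\Theta/\delta$ lies in the same Hardy space as $F$. This describes the $H^2$ solutions.

For a second matrix $\tilde\Theta$, the quotient $\tilde\Theta\Theta^{-1}$ is inner with determinant $1$. It is therefore constant, and equal to $I$ by normalization. Since $\sigma_1\Theta^\sharp\sigma_1$ solves the same problem, $\Theta$ is symmetric.

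Suppose a nonconstant inner $\omega$ divides a column. We may assume that $\omega$ divides $\alpha_0$, or divides $\alpha_0^\sharp$, or is a single Blaschke factor on the axis. By \eqref{R}, $\omega$ divides the other column too. The proof of \eqref{wr}, applied to the rows of $\Theta/\omega$, shows that $\delta/\omega$ divides $\det(\Theta/\omega)=\delta/\omega^2$. This is impossible.

The solutions of \eqref{R} in $\mathcal K\times\mathcal K$ form the closed subspace
\[
\mathcal G=(H^2\times H^2)\Theta\ominus\delta(H^2\times H^2).
\]
If $(F,0)\in\mathcal G$, then $\delta$ divides $FA$ and $FB$ by \eqref{wr}, so $F=0$. If $F\in\mathcal K$ and $(0,F)\perp\mathcal G$, then $F$ is orthogonal to the dense subspace $AH^2+BH^2$, so $F=0$. Hence $\mathcal G=\{(CF,F)\}$ is the graph of a closed, densely defined operator.
\end{proof}

\subsection{$N$-soliton solutions}\label{S32}

We recall the dressing construction \cite{Le} in the present normalization. Let $\alpha$ be a Blaschke product with $N$ simple zeros $\lambda_j\in\Omega$, and put $b_j=(f/g)(\lambda_j)$. At the $2N$ zeros $\zeta_l$ of $\delta$, the relation \eqref{R} reads
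\begin{equation}\label{cl}
\Theta(\zeta_l)(1,-c_l)^T=0,
\end{equation}
where $c_l=b_je^{2i\theta(\lambda_j)}$ at $\lambda_j$, and $c_l$ is the reciprocal of its conjugate at $-\bar\lambda_j$.

These conditions are met one at a time by multiplying from the left by factors $I+(\mathfrak b_l-1)\Pi_l$. Here $\mathfrak b_l$ is the Blaschke factor of $\zeta_l$ with $\mathfrak b_l(0)=1$, and $\Pi_l$ is a rank-one orthogonal projection. So $\Theta$ exists and depends smoothly on the lines spanned by $(1,-c_l)^T$.

Symmetry and unitarity show that $\Theta(\infty)$ is diagonal and that
\[
\Theta=I+\lambda\bigl(Q+\tfrac12\delta'(0)I\bigr)+O(\lambda^2),
\]
with $Q$ of the form \eqref{lax}. This defines $u$. Contractivity gives $-i\Theta'(0)\ge0$, and therefore $|u|\le|\delta'(0)|/2\le\Lambda/2$.

The kernel of $\Psi=\Theta e^{-i\theta\sigma_3}$ at $\zeta_l$ does not depend on $x$ or $t$. So the rational matrices $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are regular at $\zeta_l$. They are anti-Hermitian on $\R$, hence regular at $\bar\zeta_l$ too. Their expansions at $0$ and $\infty$ give
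\[
\Psi_x\Psi^{-1}=U,\qquad \Psi_t\Psi^{-1}=\frac{i}{4z}\bigl(\sigma_3-2\lambda\sigma_3Q+zR\bigr),
\]
where $R$ is diagonal and the bracket is the Taylor polynomial of $\Theta\sigma_3\Theta^{-1}$. The square of the latter matrix is $I$, which forces $R=2\sigma_3Q^2$. So $u$ solves \eqref{main}.

The matrix $\Theta$ tends exponentially to $\operatorname{diag}(\alpha,\beta)$ as $x\to+\infty$ and to $\operatorname{diag}(\beta,\alpha)$ as $x\to-\infty$, together with its $x$-derivatives. Thus $u\in H^1$ and $\Theta=\beta(\varphi,\psi)$. This is the $N$-soliton solution with scattering data $(\lambda_j,b_j)$, and Proposition \ref{P1} applies to it with the same $\alpha$.

\subsection{Passage to the limit}\label{S33}

Take arbitrary spectral data. We construct finite Blaschke products $\alpha_n$ with simple zeros in $\Omega$ as follows.

Keep the first $n$ zeros of $\alpha$ and move them slightly into $\Omega$. Cut the restriction of $\mu$ to $[1/n,n]$ into pieces of small mass, each supported in a short interval; atoms are subdivided. Replace each piece by a zero with $\Delta^2$ close to that interval and $4\gamma$ close to its mass. The zeros can be taken distinct, and those that do not come from the axis can be taken where $fg\ne0$.

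The logarithm of a Blaschke factor is $i\gamma\lambda/(\Delta-\lambda)+O(\gamma^2)$. By \eqref{sum}, sufficiently fine choices therefore give $\alpha_n\to\alpha$ locally uniformly, and
\[
M(\alpha_n)\to M(\alpha),\qquad E(\alpha_n)\to E(\alpha),\qquad \Lambda(\alpha_n)\to\Lambda(\alpha).
\]
Set $b_j=e^{iP_k(\lambda_j^2)}$ at the zeros that come from $i\rho_k$, and $b_j=(f/g)(\lambda_j)$ at the others. The others form a Blaschke product $\alpha_{0,n}$, which tends to $\alpha_0$. Let $u_n$ and $\Theta_n$ be the resulting multi-soliton solutions and matrices.

\emph{Convergence of the matrices.} Let $t_n\to t$. Any subsequential limit of $\Theta_n(x,t_n,\cdot)$ is a symmetric contraction with determinant $\delta$. So it is inner, and it is normalized by (F3).

For a row $F$ of $\Theta_n$, the quotient of $g_{x,t_n}F_1-f_{x,t_n}F_2$ by $\alpha_{0,n}/\alpha_{0,n}^\sharp$ is bounded in $\Omega$ by $\|f\|_\infty+\|g\|_\infty$. This gives the first condition of \eqref{R} in the limit, and the second follows by symmetry. Since $P_k$ is real, $F_1-e^{iP_k+2i\theta}F_2$ vanishes at $2n_k$ distinct points tending to $i\rho_k$. This gives the last condition.

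Thus $\Theta(x,t,\lambda)$ exists. By Lemma \ref{L4}, the whole sequence converges to it.

\emph{Identification of the potential.} The quantities $\|u_n\|_\infty$, $M(u_n)$ and $E(u_n)$ are bounded, and
\[
\|u_n\|_2^2\le|E(u_n)|+\tfrac12\|u_n\|_\infty^2\|u_n\|_2\,M(u_n)^{1/2}.
\]
So a subsequence of $u_n(\cdot,t_n)$ converges weakly in $H^1$ to some $u$. The fundamental matrices converge, and hence $\Theta_x=U\Theta+iz\Theta\sigma_3$ with the potential $u$. The columns of $\Theta$ are bounded in $x$, so $\Theta=(\beta_1\varphi,\beta_2\psi)$ in $\Omega$, with scalars $\beta_1,\beta_2$ independent of $x$.

As $x\to+\infty$, we have $A\to\beta_2$ and $B\to0$ in $\Omega$. By Vitali's theorem these limits extend to $\Cp$. Hence $|\beta_2|\le1$, and $|\beta_2|^2=\delta$ on the axis. The same holds for $\beta_1$.

The coefficient $a_u$ of $u$ satisfies $\delta=\beta_1\beta_2a_u$, so $|a_u|=1$ a.e.\ on the axis. On the positive real axis the three factors have modulus at most $1$ and their product is unimodular. So $u$ is reflectionless.

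Let $\Theta_u$ be its matrix from Proposition \ref{P1}. The second columns of $\Theta$ and $\Theta_u$ are parallel, primitive, normalized, and of unit length on $\R$. They therefore coincide, and $\Theta=\Theta_u$. The determinant $\delta$ determines $\alpha$, so $M(u)=M(\alpha)$ and $E(u)=E(\alpha)$.

\emph{Strong convergence.} Now $M(u_n)\to M(u)$, so $\partial_xu_n\to u_x$ in $L^2$. By the Gagliardo--Nirenberg inequality, $u_n\to u$ in $L^6$. The quartic term of $E$ therefore converges, and $E(u_n)\to E(u)$ gives $\|u_n\|_2\to\|u\|_2$. The convergence is thus strong in $H^1$.

By Lemma \ref{L2}, the limit $u=u(\cdot,t)$ is determined by $\Theta(\cdot,t,\cdot)$. So $u_n(\cdot,t_n)\to u(\cdot,t)$ whenever $t_n\to t$. This is locally uniform convergence in time. Hence $u\in C(\R;H^1)$, and $u$ solves \eqref{main} in the sense of distributions.

\emph{The formula.} Let $\Pi$ be the orthogonal projection onto $\mathcal G$. With rows written as columns, the reproducing kernel of $\mathcal G$ is
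\[
i\,\frac{\Theta(\lambda)^T\overline{\Theta(\zeta)}-\delta(\lambda)\overline{\delta(\zeta)}I}{\lambda-\bar\zeta}.
\]
Its $(1,2)$ entry at $\lambda=\zeta$ gives
\begin{equation}\label{ker}
\bigl\langle\Pi(0,h_\zeta),(h_\zeta,0)\bigr\rangle=i\,\frac{A^\sharp\bar B+B^\sharp\bar A}{\zeta-\bar\zeta}.
\end{equation}
Let $\zeta\to0$ along $\arg\zeta=\pi/4$. By Lemma \ref{L2}, the right side tends to $-i\bar u$. The left side tends to $\langle\Pi(0,h),(h,0)\rangle$. Since $\Pi(0,h)=(CF,F)$ with $F=(I+C^*C)^{-1}h$, we obtain \eqref{formula}. The bound on $|u|$ follows from $\|C(I+C^*C)^{-1}\|\le1/2$.

Together with the Appendix, this proves the first part of Theorem \ref{T1} and the implication (iii)$\Rightarrow$(ii).

\subsection{Completeness}

\emph{(ii)$\Rightarrow$(i).} Let $N$-soliton profiles $u_n$ converge to $u_0$ in $H^1$. Their Jost solutions converge in $\Omega$, so $|a|\le1$. On the axis $|a|\ge1$ by \eqref{rcs}, whose two factors are at least $1$ for every $q\in L^2$. Hence $|a|=1$ a.e.\ there.

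For $\arg\lambda\le\pi/4$, inequality \eqref{bl} gives
\[
\|(\varphi_n,\psi_n)\|\le|\beta_n|^{-1}\le\exp\bigl(\tfrac12M(u_n)\sin\arg\lambda\bigr).
\]
So $(\varphi,\psi)$ is a contraction a.e.\ on the positive real axis. Its columns are unit vectors by Lemma \ref{L1}(a). It is therefore unitary, and $|a|=1$.

\emph{(i)$\Rightarrow$(iii).} Take $\alpha$ and $\Theta$ from Proposition \ref{P1}. At $x=0$ put
\[
f=A^\sharp+\varepsilon B^\sharp,\qquad g=B+\varepsilon A .
\]
We choose the constant $\varepsilon$ by a standard argument from the theory of contractions \cite{SF}. By primitivity and (F1), the greatest common inner divisors of $g$ and $a$ are pairwise coprime for different $\varepsilon$. Since $a$ has at most countably many pairwise coprime nonconstant divisors, $g$ is coprime with $a$ for all but countably many $\varepsilon$. The same holds for $f$.

For the two rows of $\Theta(0)$, the expression $gF_1-fF_2$ equals $\varepsilon\delta$ and $-\delta$. Both are divisible by $a$. By symmetry, the second condition in \eqref{R} holds too.

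At $i\rho_k$ we have $|A|=|B|\ne0$. The function $c=A^\sharp/B$ satisfies $B^\sharp-cA=-\delta/B$, and $|c|^2=1+\delta/|B|^2$ on the axis. So $c=e^{iP_k}+O((\lambda-i\rho_k)^{2n_k})$ for a real polynomial $P_k$ of degree less than $2n_k$.

The rows of $\Theta(0)$ thus satisfy $\mathcal R(0,0)$. By \eqref{transfer} and (F2), the rows of $\Theta(x)$ satisfy $\mathcal R(x,0)$. Lemma \ref{L4} identifies $\Theta(x)$ with the matrix $\Theta(x,0,\cdot)$ of Section \ref{S33}. By Lemma \ref{L2}, $u_0$ is given by \eqref{formula}.

\emph{Uniqueness of the data.} By Section \ref{S33} and Proposition \ref{P1}, $u_0$ determines $\alpha$ and $\Theta(0)$. If both $f/g$ and $\tilde f/\tilde g$ fit $\Theta(0)$, then $a$ divides $(f\tilde g-g\tilde f)\Theta e_2$. By primitivity it divides $f\tilde g-g\tilde f$. The polynomials $P_k$ are determined modulo $2\pi$ by $A^\sharp/B$. Theorem \ref{T1} is proved. \qed

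\subsection{Exponential, rational and mixed solutions}

The space $\mathcal K$ is finite-dimensional exactly when $a$ is a finite Blaschke product. Then \eqref{formula} is a rational function of $x$, $t$ and exponentials of linear functions of $x,t$.

For simple zeros in $\Omega$, an element of $\mathcal K$ is determined by its values at the $\zeta_l$. The Gram matrix of the kernels is $i/(\zeta_j-\bar\zeta_l)$, and $h(\zeta_l)=1/\zeta_l$. With $c_l$ from \eqref{cl}, the formula becomes
\[
\bar u=i\sum_{j,l=1}^{2N}\frac{(H^{-1})_{jl}\,c_l}{\bar\zeta_j\zeta_l},\qquad
H_{jl}=i\,\frac{1+c_j\bar c_l}{\zeta_j-\bar\zeta_l},
\]
where $H$ is positive definite. For $N=1$ and $c_1=e^{-X+i\Phi}$ this gives the bright soliton of \cite{DL,L},
\[
u=\frac{\sin\gamma\;e^{-i\Phi}}{i\Delta\cosh(X+i\gamma/2)} .
\]

The rational and mixed solutions of \cite{L} arise when all, or some, of the simple zeros lie on the axis. The limit $\gamma\to\pi$ at fixed position $x_0$ and phase $\phi_0$ corresponds to $P(z)=\phi_0-2x_0(z+\Delta^2)$.

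Theorem \ref{T1} shows that these families and their multiple-zero versions exhaust the $H^1$ potentials for which $a$ is a finite Blaschke product. In particular, $a\equiv1$ holds exactly for the purely algebraic multi-solitons, and then $M=4\pi\sum n_k$. It also shows that every reflectionless solution contains at most $M/4\pi$ algebraic solitons.

\section{The asymptotic behavior of reflectionless solutions}\label{S4}

A soliton with $\Delta^2=s$ moves to the left with speed $1/(4s^2)$. We show that the whole measure $\nu$, including its part $\mu$, is transported by the same rule.

\begin{theorem}\label{T2}
Let $u$ be given by \eqref{formula}, where $\alpha$ has no zeros on the axis. Let $t_n\to+\infty$ and $-x_n/t_n\to v\in[-\infty,\infty]$. Put $s_0=1/(2\sqrt v)$ if $v>0$, and $s_0=\infty$ otherwise. If $s_0$ is not an atom of $\nu$, then
\[
u(x_n,t_n)\to0,\qquad \int_{x_n}^\infty|u_x(x,t_n)|^2dx\to\nu\bigl((s_0,\infty)\bigr).
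\]
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_<\alpha_>$, where the factors carry the zeros and singular mass in $|z|<s_0$ and $|z|>s_0$. Let $\Theta_\infty$ be a subsequential limit of $\Theta(x_n,t_n,\cdot)$. We have
\[
|e^{2i\theta}|=\exp\left[-2\Im z\left(x_n+\frac{t_n}{4|z|^2}\right)\right].
\]
Take $s_1<s_2<s_0$. On the half-disc $|z|<s_2$, the function $e^{2i\theta}$ is eventually bounded by $1$ and tends to $0$ pointwise. Let $\omega$ be the divisor of $a$ carried by $|z|\le s_1$.

For a row $F$ of $\Theta(x_n,t_n,\cdot)$, the quotient $(gF_1-e^{2i\theta}fF_2)/\omega$ is bounded on this half-disc by \eqref{R}. The bound is uniform in $n$ by the maximum principle, because $|\omega|=1$ a.e.\ on the diameter and $\omega$ is bounded below for $|z|\ge s_2$. In the limit, $\omega$ divides $g\Theta_\infty e_1$, and hence $\Theta_\infty e_1$. Letting $s_1\uparrow s_0$, we find that $\alpha_<$ divides the first column of $\Theta_\infty$.

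If $s_0<\infty$, then $x_n<0$ eventually. The same argument, applied to $e^{-2i\theta}gF_1-fF_2$ outside a half-disc of radius greater than $s_0$, shows that $\alpha_>$ divides the second column.

By symmetry, the two columns are also divisible by $\alpha_>^\sharp$ and $\alpha_<^\sharp$, respectively. After these divisions an inner matrix with determinant $1$ remains, and it equals $I$ by (F3). Hence the whole sequence converges to
\[
\Theta_\infty=\operatorname{diag}(\alpha_<\alpha_>^\sharp,\ \alpha_>\alpha_<^\sharp).
\]

For each fixed $\zeta$, the right side of \eqref{ker} now tends to zero. The left side differs from $-i\overline{u(x_n,t_n)}$ by $O(\|h_\zeta-ih\|)$, uniformly in $n$. So $u(x_n,t_n)\to0$.

On the axis $|A|^2\ge\delta$, and $\delta$ is bounded below by (F1). By \eqref{sp} and dominated convergence,
\[
w=\Im\int_0^\infty\frac{\partial_\kappa A}{A}\,d\kappa\ \longrightarrow\ \frac{M(\alpha_<)-M(\alpha_>)}4 .
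\]
Then \eqref{wind} gives $M_+(x_n)\to M(\alpha_>)=\nu((s_0,\infty))$.
\end{proof}

As an example, let $\alpha$ have no zeros and let $f=g=1$. Let $\mu$ be any nonzero singular continuous measure satisfying \eqref{sum}, such as the Cantor measure on $[1,2]$. The solution \eqref{formula} has mass $\int d\mu>0$. It has no reflection and no eigenvalues. In particular there is no embedded eigenvalue on the axis, since $\Theta$ and $\Theta^{-1}$ are bounded in $x$ there.

The soliton part and the radiation part of the representation in \cite{L} would both vanish for this solution. So that representation, which was derived for rapidly decaying data, does not extend to $H^1$.

Theorem \ref{T2} applies here to every sequence $(x_n,t_n)$ as above. Thus $\|u(\cdot,t)\|_\infty\to0$, and the limiting distribution of mass over $x/t$ is the image of $\mu$ under $s\mapsto-1/(4s^2)$. This distribution is singular continuous. For solitons it is atomic, and for solutions of the linearized equation it is absolutely continuous, by stationary phase.

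\section{Conclusion}\label{S5}

We have shown that the closure of the bright $N$-soliton family of the DLFL equation in $H^1(\R)$ is exactly the set of reflectionless potentials. Each of them is labelled uniquely by an inner function \eqref{alpha} satisfying \eqref{sum}, a norming function, and finitely many real polynomials. Its evolution is given for all times by \eqref{formula}.

Besides the exponential, rational and mixed $N$-solitons, the class contains solutions with infinitely many eigenvalues and solutions carried by a singular measure. Data with nonzero reflection lie at a positive $H^1$ distance from the set of all $N$-solitons, and their evolution is not treated here. Theorem \ref{T2} does not cover algebraic solitons or the rays that correspond to atoms of $\nu$.

\section*{Appendix}

We prove uniqueness in $C([0,\tau];H^1)$. Negative times follow from the symmetry $u\mapsto\bar u(-x,-t)$.

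Let $u$ and $\tilde u$ be solutions with the same initial value. Put $p=u-\tilde u$, $\mathcal N=|u|^2u_x-|\tilde u|^2\tilde u_x$ and $D(t)=\|p\|_\infty+\|p_x\|_2$. Then $p_{xt}=p-i\mathcal N$, and $\|\mathcal N\|_1+\|\mathcal N\|_2\le KD$ with a constant $K$. Since $\Re\int\bar p_xp\,dx=0$, we have
\[
\|p_x(t)\|_2\le\int_0^t\|\mathcal N\|_2\,dt' .
\]
For $\xi\ne0$ and $t>0$, the Fourier transform of $J_0(2\sqrt{t|x|})\mathbf 1_{x<0}$ is $-e^{t/(i\xi)}/(i\xi)$. Duhamel's formula therefore gives
\[
p(x,t)=i\int_0^t\!\!\int_x^\infty J_0\bigl(2\sqrt{(t-t')(y-x)}\bigr)\,\mathcal N(y,t')\,dy\,dt' .
\]
Indeed, the two sides have the same Fourier transform away from $\xi=0$, and both vanish at infinity. Since $|J_0|\le1$, we get $\|p(t)\|_\infty\le\int_0^t\|\mathcal N\|_1\,dt'$. Hence $D(t)\le K\int_0^tD\,dt'$, and $p=0$ by Gronwall's inequality.

\end{document}
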